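\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thma}{Theorem$^{\mathrm{a}}$}
\newtheorem*{Bousfield}{Bousfield's Lemma}
\newtheorem*{Hodgkin}{Theorem of Hodgkin and Pittie}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Basic}{\mathcal{B}}
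\newcommand{\ia}{\mathfrak{a}}
\newcommand{\rl}{\widetilde{\lambda}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Witt Rings of Full Flag Varieties\\ from One Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Zibrowius's theorem that the Witt ring of a
full flag variety $G/T$ is an exterior algebra, including the degrees of the
generators. Modulo two, the Koszul complex of the basic representations maps
onto the $\K$-ring of $G/T$ and onto an exterior algebra. Both kernels are
visibly acyclic for Tate cohomology, and this determines the ring in one step.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $T$ be a maximal torus in a simply-connected compact Lie group $G$, and let
$X=G/T$. The ranks of the $\KO$-groups of $X$ can be read off from its Bruhat
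cells. Their torsion is governed \cite{Hog69} by the cokernels of the
realification maps $r_i\colon\K^0(X)\cong\K^{2i}(X)\to\KO^{2i}(X)$, which
together form the \textbf{Witt ring}
\[
  \W^*(X)=\bigoplus_{i\in\Z/4}\W^i(X),\qquad \W^i(X)=\KO^{2i}(X)/\im r_i .
\]
This ring was first computed one Dynkin type at a time
\cite{KKO04,KO13,Yag14}. Zibrowius then found a uniform statement and a uniform
proof \cite[Theorem~3.3]{Zib15}. Let $b_\CC$, $b_\R$ and $b_\HH$ count the
basic representations of $G$ of complex, real and quaternionic type.

\begin{thm*}
The ring $\W^*(G/T)$ is an exterior algebra over $\F$ with $b_\HH$ generators
in degree $1$ and $b_\R+b_\CC/2$ generators in degree $3$.
\end{thm*}

Zibrowius uses a lemma of Bousfield to pass to the Tate cohomology of
$\K^0(X)$, and theorems of Hodgkin and Steinberg to write $\K^0(X)$ as the
quotient of the representation ring $\Rep(T)$ by a regular sequence. The
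computation proper has three stages. An induction along the sequence gives the
additive structure; it rests on determining the Tate cohomology of an ideal
generated by a self-dual element, and of one generated by a dual pair. A second
argument shows that the generators square to zero. A third finds their degrees,
using a quotient of the $T$-equivariant $\KO$-ring of a point. The method has
since been extended to other flag varieties \cite{Hem19,HZ21}, but we are not
aware of a simpler proof for $G/T$.

We keep the passage to Tate cohomology and replace the computation. Let
$\Lambda$ be the exterior $\F$-algebra on the set of basic representations. The
Koszul complex $\Rep(T)\otimes\Lambda$ has two evident quotients:
\[
  \K^0(X)/2\;\xleftarrow{\ \pi\ }\;\Rep(T)\otimes\Lambda
  \;\xrightarrow{\ \varepsilon\ }\;\Lambda .
\]
The proof consists of three observations about them.
\begin{itemize}
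\item The kernel of $\pi$ is an exact complex, and the kernel of $\varepsilon$
has a basis on which duality acts freely. So both maps are isomorphisms on Tate
cohomology.
\item The Tate cohomology of $\Lambda$ is spanned by the self-dual monomials.
These form an exterior algebra with one generator for each set
$\{\lambda,\lambda^*\}$ of basic representations.
\item Each generator corresponds to the positive-weight half of a real or
quaternionic representation of $G$. Its degree is then read off from the Bott
sequence.
\end{itemize}
Thus the induction, the analysis of ideals, the separate treatment of squares
and equivariant $\KO$-theory all drop out. We also prove what we use of the
results of Bousfield, Hodgkin and Steinberg, so that the theorem rests only on
the Bott sequence, the Bruhat decomposition and the classical formulas of Weyl,
Borel--Weil--Bott and Riemann--Roch. A reader who grants the results quoted in
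\cite{Zib15} can skip the proof of Bousfield's Lemma and all of
Section~\ref{sec:Hodgkin-proof}.

The same argument gives the algebraic version stated in \cite{Zib15}. Here, as
in that paper, we quote the algebraic counterparts of the Bott sequence and of
Bousfield's Lemma. Panin's computation of $\K_0(G/B)$ is not needed.

\begin{thma}
Let $B$ be a Borel subgroup of a simply-connected semisimple group $G$ over an
algebraically closed field in which $2\neq0$. Then Balmer's Witt ring
$\W^*(G/B)$ has the description above, where $b_\R$ and $b_\HH$ count the basic
representations with a non-zero invariant symmetric or alternating form, and
$b_\CC$ counts the others.
\end{thma}

Several ideas are taken from \cite{Zib15}: the use of Bousfield's Lemma, the
role of the trivial Tate cohomology of $\Rep(T)$, and the detection of degrees
by realification. Our generators are the classes found there. Koszul complexes
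are a standard tool for homogeneous spaces, in $\K$-theory since \cite{Hod75},
and Section~\ref{sec:complexes} is an explicit form of Tate hypercohomology
with the cup product for cyclic groups from \cite[Chapter~XII]{CE56}. Our
contribution is the comparison through $\pi$ and $\varepsilon$. The
acknowledgements of \cite{Zib15} mention a different approach by Grojnowski,
which we have not seen.

\paragraph{Notation and conventions.}
We index $\KO$-groups by $\Z/8$ and write $x\mapsto x^*$ for the involutions
given by duality. An exterior algebra over $\F$ is a ring
$\F[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)$. Unadorned tensor products are over
$\Z$.

\section{Witt rings and Tate cohomology modulo two}

\subsection{Witt rings depend only on K-theory modulo two}
Let $X$ be a finite CW complex with only even-dimensional cells. Then
$\K:=\K^0(X)$ is free abelian of rank the number of cells, and $\K^1(X)=0$. The
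Bott sequence therefore shows that multiplication by
$\eta\in\KO^{-1}(\mathrm{point})$ is surjective on the $\KO$-groups of even
degree and injective on those of odd degree, and it gives exact sequences
\begin{equation}\label{eq:Bott}
  \K\xrightarrow{r_{i+1}}\KO^{2i+2}(X)\xrightarrow{\eta^2}\KO^{2i}(X)
  \xrightarrow{c_i}\K\xrightarrow{r_{i+1}}\KO^{2i+2}(X).
\end{equation}
The complexification maps $c_i$ are multiplicative and satisfy the standard
relations \cite{Bou90}
\[
  (c_iy)^*=(-1)^ic_iy,\qquad c_ir_ix=x+(-1)^ix^*,\qquad r_{i-1}c_i=\eta^2 .
\]
Put $h^{\pm}(\K)=\{x\mid x^*=\pm x\}/\{z\pm z^*\mid z\in\K\}$. The next lemma
is due to Bousfield \cite[Lemma~4.7]{Bou05}; see also \cite[\S1.2]{Zib15}.

\begin{Bousfield}
Complexification induces isomorphisms
\[
  \W^0(X)\oplus\W^2(X)\cong h^+(\K),\qquad \W^1(X)\oplus\W^3(X)\cong h^-(\K).
\]
\end{Bousfield}
\begin{proof}
The first two relations show that the maps are well defined. Suppose
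$x^*=(-1)^ix$. Then $c_{i+1}r_{i+1}x=0$, so
$r_{i+1}x=\eta^2y=r_{i+1}c_{i+2}y$ for some $y$. Hence $x-c_{i+2}y$ lies in
$\im c_i$, which proves surjectivity.

Suppose next that $c_iy+c_{i+2}y'=z+(-1)^iz^*=c_ir_iz$. Applying $r_{i+1}$,
which kills $\im c_i$, gives $\eta^2y'=0$. So $y'\in\im r_{i+2}$. Exchanging
$i$ and $i+2$ gives $y\in\im r_i$.
\end{proof}

On an $\F$-vector space $M$ with an involution, the operator $Nx=x+x^*$ has
square zero. We call $h(M)=\ker N/\im N$ the \textbf{Tate cohomology} of $M$.
If the involution permutes a basis of $M$, then the fixed basis elements give a
basis of $h(M)$.

\begin{cor}\label{cor:mod2}
Complexification induces an isomorphism of ungraded rings
\[
  \bar c\colon\W^*(X)\xrightarrow{\ \cong\ }h(\K/2).
\]
\end{cor}
\begin{proof}
We show that addition $h^+(\K)\oplus h^-(\K)\to h(\K/2)$ is bijective, using
only that $\K$ is torsion-free. If $x+x^*=2a$, then $a^*=a$ and
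$(x-a)^*=-(x-a)$, so the map is onto. If $a^*=a$, $b^*=-b$ and $a+b=z+z^*+2w$,
then comparison with the dual equation gives $b=w-w^*$ and
$a=(z+w)+(z+w)^*$.
\end{proof}

\subsection{Tate cohomology extends to complexes}\label{sec:complexes}
By a \textbf{differential $*$-algebra} we mean a commutative graded
$\F$-algebra $C=C_0\oplus\dots\oplus C_n$ with a derivation $\partial$ of
degree $-1$ and square zero, and a ring involution $\sigma\colon x\mapsto x^*$
of degree $0$ that commutes with $\partial$. Morphisms preserve all this
structure. The operator $D=\partial+N$ has square zero, and we set
\[
  h(C)=\ker D/\im D .
\]
For $\partial=0$ this is the previous definition.

Define a bilinear product by $x\cup y=x\,\sigma^p(y)$ for $x\in C_p$. We have
\[
  D(xy)=\partial x\cdot y+Nx\cdot y^*+x\cdot Dy,
\]
and replacing $y$ by $\sigma^p(y)$ turns this into
\[
  D(x\cup y)=Dx\cup y^*+x\cup Dy .
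\]
Since $\sigma$ preserves $\ker D$, it follows that $\cup$ induces a product on
$h(C)$, natural in $C$. Note that $x\cup y=xy$ if $x\in C_0$ or if $y=y^*$.

\begin{lem}\label{lem:comparison}
Let $C\to C'$ be a surjection of differential $*$-algebras whose kernel $I$ is
exact with respect to $\partial$ or with respect to $N$. Then $h(C)\to h(C')$
is an isomorphism.
\end{lem}
\begin{proof}
By the exact homology sequence, it suffices to show that every non-zero
$x\in I$ with $Dx=0$ lies in $DI$. The lowest component $x_p$ of $x$ satisfies
$\partial x_p=0$, and the highest component $x_q$ satisfies $Nx_q=0$.

If $I$ is $\partial$-exact, write $x_p=\partial y$ with $y\in I_{p+1}$. Then
$x+Dy$ is concentrated in degrees $>p$. If $I$ is $N$-exact, write $x_q=Ny$
with $y\in I_q$. Then $x+Dy$ is concentrated in degrees $<q$. In either case,
repeating the step reduces $x$ to zero.
\end{proof}

\section{Representations and their bundles}
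From now on $X=G/T$, with $G$ compact and simply-connected. The Bruhat cells of
$X$ are even-dimensional and are indexed by the Weyl group $\Weyl$.

\subsection{Representation rings}\label{sec:reps}
We recall some notation and facts from \cite{Ada69}. The ring $\Rep(T)$ has a
$\Z$-basis of characters $t^\omega$ indexed by the weight lattice $L$, and
$(t^\omega)^*=t^{-\omega}$. The rank homomorphism $\rk\colon\Rep(T)\to\Z$ sends
each $t^\omega$ to $1$. We fix a total order on $L$, compatible with addition,
in which the positive roots are positive.

The \textbf{basic representations} are the irreducible representations whose
highest weights are the fundamental weights. They form a set $\Basic$ that is
stable under duality, and $\Rep(G)=\Rep(T)^\Weyl$ is the polynomial ring on the
elements $\rl=\lambda-\rk\lambda$ for $\lambda\in\Basic$.

A \textbf{real} or \textbf{quaternionic structure} on a complex representation
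or vector bundle is a conjugate-linear automorphism $j$ with $j^2=1$ or
$j^2=-1$, respectively. A self-dual irreducible representation admits a
structure of exactly one of these two types. The other irreducible
representations are of complex type.

\subsection{The complex K-ring}
The construction $V\mapsto G\times_TV$ defines a ring homomorphism
$\alpha\colon\Rep(T)\to\K^0(X)$ that commutes with duality. If $V$ is a
representation of $G$, then $[g,v]\mapsto(gT,gv)$ trivializes $G\times_TV$,
together with any $G$-invariant structure on $V$. In particular, $\alpha$ kills
the ideal $\ia\subset\Rep(T)$ generated by the $\rl$.

\begin{Hodgkin}
The $\Rep(G)$-module $\Rep(T)$ is projective, and $\alpha$ induces an
isomorphism $\Rep(T)/\ia\cong\K^0(X)$.
\end{Hodgkin}
This is classical \cite{Hod75,Pit72,Ste75}. A direct proof is given in
Section~\ref{sec:Hodgkin-proof}.

\subsection{Halves of representations}
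For a representation $V$ of $G$, let $V^+$, $V^0$ and $V^-$ be the sums of the
weight spaces of positive, zero and negative weight. Put
\[
  u(V)=V^+-\rk V^+\in\Rep(T).
\]
If $V$ is self-dual, then $V^-\cong(V^+)^*$, so that
\begin{equation}\label{eq:half}
  u(V)+u(V)^*=V-\rk V .
\end{equation}

\begin{lem}\label{lem:degrees}
If $V$ has a real structure, then $\alpha(u(V))\in\im c_3$. If $V$ has a
quaternionic structure, then $\alpha(u(V))\in\im c_1$.
\end{lem}
\begin{proof}
Let $i=0$ in the first case and $i=2$ in the second. Then $\KO^{2i}(X)$ is the
Grothendieck group of complex bundles with a structure of the given type, and
$r_i$ sends $E$ to $E\oplus\overline E$ with its standard structure. The
structure map $j$ of $V$ negates weights, so $V=V^0\oplus(V^+\oplus jV^+)$ and
\begin{equation}\label{eq:reduction}
  r_i\alpha(V^+)=[G\times_TV]-[G\times_TV^0]\quad\text{in }\KO^{2i}(X).
\end{equation}
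Both bundles on the right are trivial, together with their structures. Hence
$r_i\alpha(u(V))$ is pulled back from a point. Its restriction to a point
vanishes because $u(V)$ has rank zero. So $r_i\alpha(u(V))=0$, and
$\ker r_i=\im c_{i-1}$ by \eqref{eq:Bott}.
\end{proof}

\section{The Witt ring of a full flag variety}\label{sec:main}
Let $\Lambda$ be the exterior $\F$-algebra on generators $e_\lambda$ of degree
one, for $\lambda\in\Basic$, with involution $e_\lambda^*=e_{\lambda^*}$. It
has a basis of monomials $e_S=\prod_{\lambda\in S}e_\lambda$, for
$S\subset\Basic$. The Koszul complex
\[
  C=\Rep(T)\otimes\Lambda,\qquad \partial e_\lambda=\rl,\qquad
  \partial t^\omega=0,
\]
is a differential $*$-algebra. Give $\Lambda$ and $\K^0(X)/2$ the zero
differential, placing the latter in degree zero. As $\alpha(\rl)=0$ and
$\rk\rl=0$, we have morphisms
\begin{align*}
  \pi&\colon C\to\K^0(X)/2, & t^\omega&\mapsto\alpha(t^\omega), &
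     e_\lambda&\mapsto0,\\
  \varepsilon&\colon C\to\Lambda, & t^\omega&\mapsto1, &
     e_\lambda&\mapsto e_\lambda .
\end{align*}
By an \textbf{orbit} we mean a subset $O=\{\lambda,\lambda^*\}$ of $\Basic$. It
has one or two elements.

\begin{prop}\label{prop:Koszul}
The maps $\pi$ and $\varepsilon$ induce multiplicative isomorphisms
\[
  h(\K^0(X)/2)\xleftarrow{\ \cong\ }h(C)\xrightarrow{\ \cong\ }h(\Lambda),
\]
and $h(\Lambda)$ is the exterior algebra on the classes $[e_O]$ of the orbits.
\end{prop}
\begin{proof}
The Koszul complex of the variables $\rl$ in the polynomial ring $\Rep(G)/2$
resolves $\F$. We obtain $C$ by tensoring it over $\Rep(G)$ with the projective
module $\Rep(T)$, so $C$ resolves $\Rep(T)/(2,\ia)\cong\K^0(X)/2$. In other
words, $\pi$ is surjective with $\partial$-exact kernel.

The kernel of the surjection $\varepsilon$ has the basis $(t^\omega-1)e_S$,
where $\omega\neq0$ and $S\subset\Basic$. The involution permutes this basis
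without fixed points, since $\omega\neq-\omega$. So this kernel is $N$-exact,
and Lemma~\ref{lem:comparison} applies to both maps.

Finally, the monomials $e_S$ with $S^*=S$ give a basis of $h(\Lambda)$, and on
them $\cup$ is the product of $\Lambda$. They are exactly the products of
distinct elements $e_O$, and $e_O^2=0$.
\end{proof}

This already determines the Witt ring up to its grading. To name the
generators, put $V_O=\bigotimes_{\lambda\in O}\lambda$ and $u_O=u(V_O)$. If $O$
has two elements, then $V_O=\mathrm{End}(\lambda)$ has the real structure given
by Hermitian adjoints. So $V_O$ is quaternionic for $b_\HH$ orbits and real for
the other $b_\R+b_\CC/2$. By Lemma~\ref{lem:degrees} there are classes
\[
  y_O\in
  \begin{cases}
    \W^1(X)&\text{if $O=\{\lambda\}$ with $\lambda$ of quaternionic type,}\\
    \W^3(X)&\text{otherwise,}
  \end{cases}
\]
such that $\bar c(y_O)=[\alpha(u_O)]$.

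\begin{thm}\label{thm:main}
The ring $\W^*(G/T)$ is the exterior $\F$-algebra on the classes $y_O$.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:mod2} and Proposition~\ref{prop:Koszul}, we have a ring
isomorphism
\[
  h(\varepsilon)\circ h(\pi)^{-1}\circ\bar c\colon\W^*(X)\to h(\Lambda).
\]
We claim that it sends $y_O$ to $[e_O]$. Choose $\lambda\in O$, let
$d=\rk\lambda$, and define $z\in C$ by
\[
  z=\begin{cases}
    u_O+e_\lambda&\text{if }\lambda=\lambda^*,\\
    u_O+d\rl+\rl^*e_\lambda+e_\lambda e_{\lambda^*}&
       \text{if }\lambda\neq\lambda^*.
  \end{cases}
\]
Then $\pi(z)=\alpha(u_O)$ and $\varepsilon(z)=e_O$, so we need only check that
$Dz=0$. In the first case, \eqref{eq:half} gives $Du_O=\rl=De_\lambda$. In the
second, it gives $Du_O=\lambda\lambda^*-d^2=\rl\rl^*+d(\rl+\rl^*)$, and
therefore
\begin{align*}
  D(u_O+d\rl)&=\rl\rl^*,\\
  D(\rl^*e_\lambda)&=\rl\rl^*+\rl^*e_\lambda+\rl e_{\lambda^*},\\
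  D(e_\lambda e_{\lambda^*})&=\rl^*e_\lambda+\rl e_{\lambda^*}.
\end{align*}
The three lines add up to zero.
\end{proof}

\begin{example}
For $\mathrm{SU}(2)$ there is one orbit, of quaternionic type. Here
$\alpha(u_O)$ generates $\widetilde{\K}{}^0(S^2)$, and $y_O$ has degree $1$.
For $\mathrm{SU}(3)$ there is one orbit, with two elements. Here $u_O$ is the
sum of $t^\beta-1$ over the three positive roots $\beta$, and $y_O$ has degree
$3$.
\end{example}

\begin{rem}
The algebra $\Lambda$ is isomorphic to $\K^*(G)/2$ by \cite{Hod67}. One may
thus regard Proposition~\ref{prop:Koszul} as an analogue of Yagita's
isomorphism between the algebraic Witt rings of a group and of its flag variety
\cite{Yag14}. Neither result is used here.
\end{rem}

\begin{proof}[Proof of Theorem$^{\mathrm{a}}$]
Let $X=G/B$ and let $T\subset B$ be a maximal torus. We take the roots of $B$
to be the negative roots. Replace $\K^0(X)$ by $\K_0(X)$, which is free abelian
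of rank $|\Weyl|$ by the Bruhat decomposition. Replace $\KO^{2i}(X)$ by the
Grothendieck--Witt group $\GW^i(X)$, and let $c_i$ and $r_i$ be the forgetful
and hyperbolic maps. We quote two general results.
\begin{itemize}
\item The sequence $\GW^{i-1}(X)\to\K_0(X)\to\GW^i(X)\to\W^i(X)\to0$ is exact
(\cite{Wal03}; see also \cite[Theorem~6.1]{Sch17}).
\item For a smooth cellular variety over an algebraically closed field with
$2\neq0$, the forgetful maps induce isomorphisms
$\W^0\oplus\W^2\cong h^+(\K_0)$ and $\W^1\oplus\W^3\cong h^-(\K_0)$
\cite[Theorem~2.3]{Zib14}.
\end{itemize}
The forgetful maps are multiplicative, so Corollary~\ref{cor:mod2} follows as
before.

The ring $\Rep(T)$ is also the representation ring of $B$, and we define
$\alpha$ by $V\mapsto G\times_BV$. The characters of the basic representations
are $\Weyl$-invariant, with the fundamental weights as highest weights of
multiplicity one. So they are polynomial generators of $\Rep(T)^\Weyl$ in every
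characteristic \cite[VI, \S3.4]{Bbk}. Euler characteristics of line bundles are
still given by Weyl's formula \cite[II.5.10]{Jan03}. Hence
Section~\ref{sec:Hodgkin-proof} applies unchanged.

For Lemma~\ref{lem:degrees}, let $V$ carry a non-degenerate invariant form,
symmetric ($i=0$) or alternating ($i=2$). The subspace $V^-$ is $B$-stable and
totally isotropic, and $B$ acts trivially on $(V^-)^\perp/V^-\cong V^0$.
Sublagrangian reduction gives
\[
  [G\times_BV]-[G\times_BV^0]=r_i\alpha(V^-)=r_i\alpha(V^+)
  \quad\text{in }\GW^i(X),
\]
where the second equality holds because $r_i(x^*)=r_i(x)$ for even $i$. This is
\eqref{eq:reduction}, and the lemma follows as before. Finally,
$\mathrm{End}(\lambda)$ carries the symmetric trace form. The proofs of
Proposition~\ref{prop:Koszul} and Theorem~\ref{thm:main} now apply word for
word.
\end{proof}

\section{The complex K-ring from a determinant}\label{sec:Hodgkin-proof}
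It remains to prove the theorem of Hodgkin and Pittie. We claim no novelty for
the ideas in this section. The pairing $\tau(xy)$ below appears in
\cite{AH61,KL87}, the Jacobian of the basic characters appears in \cite{Ati65},
and dual bases are produced by the classical B\'ezoutian determinant.

Let $\omega_1,\dots,\omega_n$ be the fundamental weights, $\rho$ their sum, and
$\lambda_1,\dots,\lambda_n$ the basic representations. Then $\Rep(T)$ is the
Laurent polynomial ring in the $t_j=t^{\omega_j}$. Put
$J(x)=\sum_{w\in\Weyl}\det(w)\,w(x)$ and $\delta=J(t^\rho)$. We use two
standard facts.
\begin{enumerate}
\item[(a)] The elements $J(t^{\rho+\mu})$, for $\mu$ dominant, form a
$\Z$-basis of the anti-invariants in $\Rep(T)$, and they are divisible by
$\delta$ \cite[VI, \S3.3]{Bbk}. Thus $\tau(x)=J(x)/\delta$ defines an
$\Rep(G)$-linear map $\Rep(T)\to\Rep(G)$.
\item[(b)] For a suitable invariant complex structure on $X$, the line bundle
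$\alpha(t^\omega)$ has holomorphic Euler characteristic
$\rk\tau(t^{\rho+\omega})$, for every $\omega\in L$ \cite{Bot57}. By
Riemann--Roch, the Euler characteristic is given by the push-forward
$\chi\colon\K^0(X)\to\Z$ \cite{AH59}. Thus
$\rk\tau(x)=\chi(\alpha(t^{-\rho}x))$ for all $x\in\Rep(T)$.
\end{enumerate}

\begin{lem}\label{lem:dual-bases}
There are finitely many elements $p_k,q_k\in\Rep(T)$ such that
\[
  x=\sum_kp_k\,\tau(q_kx)\qquad\text{for all }x\in\Rep(T).
\]
\end{lem}
\begin{proof}
For $w\in\Weyl$, let $m_w\colon\Rep(T)\otimes\Rep(T)\to\Rep(T)$ be the ring
homomorphism $p\otimes q\mapsto p\,w(q)$. The kernel of $m_1$ is generated by
the elements $t_j\otimes t_j^{-1}-1$, so we can write
\begin{equation}\label{eq:Bezout}
  \lambda_i\otimes1-1\otimes\lambda_i=\sum_ja_{ij}\,(t_j\otimes t_j^{-1}-1).
\end{equation}
Let $\Delta=\det(a_{ij})=\sum_kp_k\otimes q_k$.

Every $m_w$ kills the left side of \eqref{eq:Bezout}. So for $w\neq1$ the
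matrix $(m_wa_{ij})$ annihilates the non-zero vector $(t_j/w(t_j)-1)_j$. As
$\Rep(T)$ is a domain, $m_w\Delta=0$.

Next, differentiate \eqref{eq:Bezout} in the first tensor factor and apply
$m_1$. This gives $m_1a_{ij}=t_j\,\partial\lambda_i/\partial t_j$, and hence
\[
  m_1\Delta=\sum\det(\mu_1,\dots,\mu_n)\,t^{\mu_1+\dots+\mu_n}.
\]
Here $\mu_i$ runs over the weights of $\lambda_i$ with multiplicity, and
determinants are taken in the basis $\omega_1,\dots,\omega_n$. This element is
anti-invariant and has highest term $t^\rho$. Non-zero dominant weights are
positive, so (a) forces $m_1\Delta=\delta$. Altogether,
\[
  \sum_kp_k\,\tau(q_kx)
  =\frac1\delta\sum_{w\in\Weyl}\det(w)\,m_w(\Delta)\,w(x)=x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem of Hodgkin and Pittie]
Lemma~\ref{lem:dual-bases} exhibits $\Rep(T)$ as a direct summand of a finitely
generated free $\Rep(G)$-module. Its rank is $|\Weyl|$ by Galois theory, as
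$\Weyl$ acts faithfully on it. Hence $\Rep(T)/\ia=\Rep(T)\otimes_{\Rep(G)}\Z$
is free abelian of rank $|\Weyl|$, and so is $\K^0(X)$.

Modulo $\ia$, every element of $\Rep(G)$ equals its rank. So
Lemma~\ref{lem:dual-bases} and (b) show that
\[
  \xi\mapsto\sum_k\chi\bigl(\alpha(t^{-\rho}q_k)\,\xi\bigr)\,p_k
\]
is left inverse to the map $\Rep(T)/\ia\to\K^0(X)$ induced by $\alpha$. A split
injection between free abelian groups of the same finite rank is an
isomorphism.
\end{proof}

\end{document}
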